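\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fa}[thm]{Fact}
\newtheorem{Op}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\piv}{\operatorname{piv}}
\newcommand{\GKP}{\operatorname{GKP}}
\newcommand{\ldmrd}[1]{\operatorname{LD-MRD}({\leq}\,#1)}

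\title{Randomly Punctured Rank-Metric Codes Attain the Generalized Singleton Bound over Every Base Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Xing, Yuan, and Zhang (FOCS 2024) showed that random Gabidulin codes attain the generalized Singleton bound for list decoding in the rank metric. Their corrected proof needs a base field that grows with the block length. Yuan and Zhu recently handled fixed base fields, at the price of a gap to the bound.

We show that neither a large base field nor the structure of Gabidulin codes is needed. Let $C$ be \emph{any} linear rank-metric code over an extension of \emph{any} finite field $\F_q$. If the minimum distance of $C$ is large enough, then a random puncturing of $C$ to length $n$ attains the generalized Singleton bound \emph{exactly}, with high probability. Distance $O_\ell(n^3)$ suffices for list size $\ell$. Distance $O(n/\eps^2)$ suffices to come within $\eps$ of list decoding capacity, which matches the best bound known for random Gabidulin codes.

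Along the way we give a half-page proof of the GM-MRD theorem for every $q$, including $q=2$. We also prove the ultimate GM-MRD conjecture of Guo, Xing, Yuan, and Zhang for codes of dimension $k\leq q+1$, and its list decoding form for all $q$ and $k$.
\end{abstract}

\section{Introduction}

Let $\F$ be an extension field of $\F_q$. The \emph{rank} of a vector in $\F^n$ is the dimension of the $\F_q$-span of its entries. A linear \emph{rank-metric code} is a subspace of $\F^n$, with the distance $d_R(x,y)=\rank(x-y)$. Such codes go back to Delsarte \cite{Del78} and Gabidulin \cite{Gab85}. An $[n,k]$ code has minimum distance at most $n-k+1$, and it is \emph{maximum rank distance} (MRD) if equality holds. For list decoding with list size $L$, the corresponding limit on the relative radius is the \emph{generalized Singleton bound} $\frac{L}{L+1}(1-R)$, where $R=k/n$ \cite{ST20,GXYZ24}.

Minimum distance alone does not give list decodability. Raviv and Wachter-Zeh \cite{RWZ16} found Gabidulin codes, which are MRD, with exponentially large lists just beyond half the minimum distance. The known positive results for random Gabidulin codes can be read as statements about puncturing. If $G$ generates a code of length $N$ and $A\in\F_q^{N\times n}$ is uniformly random, we call the code generated by $GA$ a \emph{random puncturing} of length $n$. A random Gabidulin code is a random puncturing of the full-length one. This suggests the following question.

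\begin{Op}
Does a random puncturing of every rank-metric code of large minimum distance attain the generalized Singleton bound, over every base field?
\end{Op}

In this paper we show that the answer is yes.

\subsection{Random Puncturing in the Hamming Metric}

Rudra and Wootters \cite{RW14} showed that random puncturings of codes of large distance are list decodable at large radius; see also \cite{FKS22,GST23}. Guruswami and Mosheiff \cite{GM24} reached capacity under a stronger hypothesis, namely low bias or distance close to optimal for the alphabet.

The exact results use algebraic structure. Brakensiek, Gopi, and Makam \cite{BGM23} deduced from the GM-MDS theorem \cite{Lov18,YH19} that generic Reed--Solomon codes attain the generalized Singleton bound. Allowing a small gap reduces the field size to linear \cite{GZ23,AGL24}. Brakensiek, Dhar, and Gopi \cite{BDG24} extended the exact result to codes whose columns are generic points of an irreducible variety not contained in a hyperplane.

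\subsection{List Decodability of Gabidulin Codes}

Guo, Xing, Yuan, and Zhang \cite{GXYZ24} developed the rank-metric theory. They called a code $\ldmrd{\ell}$ if it attains the generalized Singleton bound, in the average-radius sense, for all list sizes up to $\ell$. They showed that this holds exactly when the dual code has a property $\GKP(\ell+1)$, which asks for generator matrices with prescribed kernels. Their \emph{GM-MRD theorem} says that symbolic Gabidulin codes are $\GKP(\ell)$ for all $\ell$. It implies that random Gabidulin codes over $\F_{q^m}$ are $\ldmrd{\ell}$ for some $m=O(\ell n^2)$. They also conjectured that a random puncturing of any long MRD code is $\GKP(\ell)$ for all $\ell$. This is the \emph{ultimate GM-MRD conjecture} \cite[Conjecture~8.1]{GXYZ24}.

An erratum of July 2026 restricts the GM-MRD theorem to $q\geq k-1$. It restricts the list decoding results of \cite{GXYZ24} and of the sequel \cite{GXYZ25} to $q\geq n-k-1$. For arbitrary $q$, Yuan and Zhu \cite{YZ26} proved that symbolic Gabidulin codes satisfy the bound with $k$ replaced by $k+L\lceil\log_q(L+1)\rceil$. They deduced that random Gabidulin codes come within $\eps$ of capacity for some $m=O(n/\eps^2)$. These works leave open the exact bound over a fixed base field, even for Gabidulin codes.

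\subsection{Our Results}

Our results come in three parts: the list decodability of arbitrary randomly punctured codes, the GM-MRD theorem over every base field, and the ultimate GM-MRD conjecture. All of them are combinatorial; we give no decoding algorithm.

\subsubsection{Optimal List Decodability of Random Puncturings}

\begin{thm}[Informal version of Theorem~\ref{thm:exact}]\label{intro:exact}
Let $q$ be any prime power. Let $C$ be any linear rank-metric code of dimension $k<n$ and minimum distance at least $2^{c\ell}kn^2$, where $c$ is an absolute constant. Then with high probability a random puncturing of $C$ of length $n$ is $\left(\frac{L}{L+1}(1-R),L\right)$-average-radius list decodable for every $L\leq\ell$.
\end{thm}

The theorem applies, for instance, to twisted Gabidulin codes \cite{She16} and to arbitrary subcodes of Gabidulin codes. For fixed $\ell\geq2$ and constant rate, its hypothesis is optimal up to the factor $k$. Indeed, a full-length Gabidulin code has distance $m-k+1$, and the conclusion forces $m=\Omega_\ell(n^2)$ \cite[Theorem~1.5]{GXYZ24}.

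If a gap to the bound is allowed, linear distance is enough.

\begin{thm}[Informal version of Theorem~\ref{thm:linear} and Corollary~\ref{cor:capacity}]\label{intro:linear}
Let $q$ be any prime power. Let $C$ be any linear rank-metric code of dimension $k=Rn$ and minimum distance at least $cn/\eps^2$, where $c$ is an absolute constant. Then with high probability a random puncturing of $C$ of length $n$ is $(1-R-\eps,\lceil2/\eps\rceil)$-average-radius list decodable.
\end{thm}

Taking $C$ to be a full-length Gabidulin code recovers the bound $m=O(n/\eps^2)$ of \cite{YZ26}.

\subsubsection{The GM-MRD Theorem over Every Base Field}

\begin{thm}[Informal version of Theorem~\ref{thm:gab}]
For every prime power $q$, symbolic Gabidulin codes are $\GKP(\ell)$ and $\ldmrd{\ell}$ for all $\ell$. Random Gabidulin codes over $\F_{q^m}$ have both properties with high probability, for some $m=O(\ell n^2)$.
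\end{thm}

So the restrictions in the erratum to \cite{GXYZ24} and the loss in \cite{YZ26} are both unnecessary.

\subsubsection{The Ultimate GM-MRD Conjecture}

\begin{thm}[Informal version of Theorem~\ref{thm:ultimate}]
Fix $q$ and $k<n$. Let $C'$ be a random puncturing of length $n$ of any $k$-dimensional code of minimum distance $d$. With probability tending to $1$ as $d\to\infty$:
\begin{enumerate}
\item the dual of $C'$ is $\GKP(\ell)$ for all $\ell$;
\item if $q\geq k-1$, then $C'$ is $\GKP(\ell)$ for all $\ell$.
\end{enumerate}
\end{thm}

An MRD code of length $N$ has $d=N-k+1$, so the second item is the conjecture for $q\geq k-1$. The first item is its dual, the form that concerns list decoding, and it holds for all $q$. When $q<k-1$, we prove the second item only for puncturings of Gabidulin codes. For other codes that case remains open.

\paragraph{Proof of the GM-MRD theorem.}
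The proofs in \cite{Lov18,YH19,GXYZ24,YZ26} specialize the evaluation points step by step. In the rank metric each step needs a suitable hyperplane defined over $\F_q$, and a small field may have none. We differentiate instead. In characteristic $p$, a derivative changes the first row of a Moore matrix freely and kills all later rows. A bad list gives a linear relation $\sum_i\psi_i=0$ among dual codewords. Differentiating gives a second relation $\sum_i\phi_i\psi_i=0$, where $\phi_i$ is a coefficient of the $i$th message. This relation has fewer terms, and induction finishes the proof. The argument allows arbitrary gaps between the exponents, which is what general codes require.

\paragraph{From Moore matrices to arbitrary codes.}
The columns of a random puncturing are uniform in a finite subgroup of $\F^k$. We pass to a subgroup of small index on which every additive polynomial of low degree either vanishes or takes many values. The vanishing polynomials define an algebraic group, and this group contains a curve parametrized by linearly independent additive polynomials. We show that a determinant that is nonzero on this curve rarely vanishes at the random columns. Taking leading terms, as \cite{BDG24} do for polynomial codes, turns the curve into a Moore matrix with gaps.

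\paragraph{Codes of linear distance.}
For Theorem~\ref{intro:linear} the failure probability for each configuration of kernels must be much smaller. We change basis so that the equations involve one new random column at a time. We then show that a solution forces many columns into sets of small probability. Counting such exceptional columns goes back to \cite{GZ23}, and tracking the evaluations of the solution space is inspired by \cite{LMS25}. Those arguments use polynomial identities. We replace these by a leave-one-out argument, in the spirit of the area theorem for erasure channels (see \cite{KKM17}).

\section{Preliminaries}

Write $[n]=\{1,\dots,n\}$, and let $p$ be the characteristic of $\F_q$. Throughout, $\F$ is an extension field of $\F_q$ and $1\leq k<n$. Messages are row vectors, and we transpose other vectors without comment. A subspace of $\F_q^n$ is identified with its span over any extension field. This preserves sums, intersections, and dimensions. The \emph{kernel} of $y\in\F^n$ is $\{u\in\F_q^n:yu=0\}$, which has dimension $n-\rank(y)$. Subspaces are \emph{independent} if their sum is direct.

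\subsection{Higher Order MRD Codes}

A code $C\subseteq\F^n$ is \emph{$(\rho,L)$-average-radius list decodable} if $\sum_{i=0}^Ld_R(y,c_i)>(L+1)\rho n$ for all $y\in\F^n$ and all distinct $c_0,\dots,c_L\in C$. In that case every ball of radius $\rho n$ contains at most $L$ codewords. An $[n,k]$ code is $\ldmrd{\ell}$ if this holds with $\rho=\frac{L}{L+1}(1-k/n)$ for every $L\in[\ell]$.

A tuple $(V_1,\dots,V_k)$ of subspaces of $\F_q^n$ is a \emph{generic kernel pattern} if $\dim\bigcap_{i\in I}V_i\leq k-|I|$ for all nonempty $I\subseteq[k]$. An $[n,k]$ code \emph{attains} the pattern if it has a basis whose $i$th member has kernel containing $V_i$. The code is $\GKP(\ell)$ if it is MRD and attains every generic kernel pattern with at most $\ell$ distinct nonzero members. In particular, $\GKP(k)$ implies $\GKP(\ell)$ for all $\ell$.

\begin{fa}[{\cite[Corollary~1.15]{GXYZ24}}]\label{fact:equiv}
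For every $q$ and $\ell\geq1$, a linear code is $\GKP(\ell+1)$ if and only if its dual is $\ldmrd{\ell}$.
\end{fa}

The erratum confirms that this holds for all $q$. We use it only for the statements about $\GKP$.

\subsection{Gabidulin Codes and Random Puncturings}

For $\alpha\in\F^n$ of rank $n$, the \emph{Gabidulin code} $\mG_{n,k}(\alpha)$ is generated by the matrix $(\alpha_j^{q^{a-1}})_{a\in[k],j\in[n]}$. It is \emph{symbolic} if the $\alpha_j$ are independent variables. Over an algebraically closed field, the dual of a Gabidulin code is a Gabidulin code \cite[Theorem~7.1]{GXYZ24}.

For integers $0\leq v_1<\dots<v_k$ and variables $T_1,\dots,T_n$, define the \emph{generalized Moore matrix}
\[
M_v=\left(T_j^{p^{v_a}}\right)_{a\in[k],\,j\in[n]}.
\]
The generator matrix of the symbolic Gabidulin code is one example. Every $k\times k$ minor of $M_v$ is nonzero, since its expansion consists of distinct monomials.

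Let $G\in\F^{k\times N}$ generate a code of minimum distance $d$. A random puncturing is generated by $X=GA$, where $A\in\F_q^{N\times n}$ is uniform. If $N\geq n$, then $A$ has full rank with probability more than $1/4$. So conditioning on full rank multiplies failure probabilities by at most $4$.

We use two properties of $X$. First, $XB$ has the same distribution as $X$ for every $B\in\mathrm{GL}_n(\F_q)$. Second, the columns $x_1,\dots,x_n$ of $X$ are independent and uniform in the finite group $\cS=\{Gu:u\in\F_q^N\}$, which has the following property.

\begin{lemma}\label{lem:spread}
Every nonzero linear form, with coefficients in any extension of $\F$, takes at least $q^d$ values on $\cS$. Hence $x_j$ lies in any given affine hyperplane with probability at most $q^{-d}$.
\end{lemma}

\begin{proof}
A nonzero form $f$ over $\F$ takes $q^{\rank(fG)}\geq q^d$ values. Over an extension, expand $f$ in a basis over $\F$. The kernel of $f$ on $\cS$ is contained in the kernel of any nonzero component. Finally, a group homomorphism takes all its values equally often.
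\end{proof}

\section{Tight Tuples}

In this section we express list decodability as the nonvanishing of finitely many determinants. Passing to a minimal bad list follows \cite{GXYZ25,YZ26}.

Let $\cK=(K_0,\dots,K_L)$ be a tuple of subspaces of $\F_q^n$. We call $L$ its \emph{order}. For nonempty $I\subseteq\{0,\dots,L\}$, put
\[
\Sigma_I=\Big\{(u_i)_{i\in I}\in\bigoplus_{i\in I}K_i:\ \sum_{i\in I}u_i=0\Big\},
\qquad\text{so that}\qquad
\dim\Sigma_I=\sum_{i\in I}\dim K_i-\dim\sum_{i\in I}K_i .
\]
Write $\Sigma$ for $\Sigma_{\{0,\dots,L\}}$. There are at most $2q^{(\ell+1)n^2}$ tuples with order in $[\ell]$.

\begin{defn}
The tuple $\cK$ is \emph{$\kappa$-sparse} if $\dim\Sigma_I\leq\kappa(|I|-1)$ for all nonempty $I$. It is \emph{$\kappa$-tight} if moreover $\dim\Sigma=\kappa L$. A \emph{solution} of $\cK$ for a matrix $X$ with $n$ columns is a nonzero matrix $f$ with rows $f_1,\dots,f_L$ such that
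\begin{equation}\label{eq:solution}
\sum_{i=1}^Lf_iXu_i=0\qquad\text{for all }u\in\Sigma.
\end{equation}
\end{defn}

Thus there is no solution exactly when the map $u\mapsto(Xu_1,\dots,Xu_L)$ on $\Sigma$ is surjective.

\begin{lemma}\label{lem:list}
Let $X\in\F^{k\times n}$, and let $\kappa\in[n]$. Suppose that no $\kappa$-tight tuple with order in $[\ell]$ has a solution for $X$. Then $X$ has rank $k$, and
\[
\sum_{i=0}^Ld_R(y,g_iX)>L(n-\kappa)
\]
for all $L\in[\ell]$, all $y\in\F^n$, and all distinct $g_0,\dots,g_L\in\F^k$.
\end{lemma}

\begin{proof}
Suppose the inequality fails, and let $K_i$ be the kernel of $y-g_iX$. Then $\sum_i\dim K_i\geq n+\kappa L$, so $\dim\Sigma\geq\kappa L$. Choose a minimal set $I$ with $|I|\geq2$ and $\dim\Sigma_I\geq\kappa(|I|-1)$. Discard the other members and renumber.

Replacing some $K_i$ by one of its hyperplanes lowers $\dim\Sigma$ by at most one and enlarges no $\Sigma_J$. So we can shrink the subspaces until the tuple is $\kappa$-tight. For $u\in\Sigma$ we have $\sum_ig_iXu_i=y\sum_iu_i=0$. Hence the rows $f_i=g_i-g_0$ form a solution, a contradiction.

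Taking $L=1$ and $y=g_0X$ in the inequality shows that $g_0X\neq g_1X$. So $X$ has rank $k$.
\end{proof}

A polynomial $D$ in the entries of a $k\times n$ matrix has \emph{weight $L$} if $D(gX)=\det(g)^LD(X)$ for all invertible $g$ over the algebraic closure. Such a polynomial is homogeneous of degree $L$ in each row. It also has degree at most $L$ in each column, because some $g$ moves any given nonzero column into the first row.

We attach two polynomials of weight $L$ to tuples of order $L\geq1$. Both are computed in bases over $\F_q$, so their coefficients lie in $\F_q$.
\begin{itemize}
\item If $\cK$ is $k$-tight, let $D_\cK(X)$ be the determinant of the map
\[
\Sigma\to(\F^k)^L,\qquad u\mapsto(Xu_1,\dots,Xu_L).
\]
Then $D_\cK(X)\neq0$ if and only if there is no solution for $X$. Equivalently, the spaces $K_i\cap\ker X$ are independent.
\item If $\cK$ is $(n-k)$-tight, let $\Delta=\{(w,\dots,w):w\in\bigcap_iK_i^\perp\}$. The space $(\bigoplus_iK_i^\perp)/\Delta$ has dimension
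\[
(L+1)n-\sum_i\dim K_i-\Big(n-\dim\sum_iK_i\Big)=Ln-L(n-k)=Lk.
\]
Let $D^*_\cK(X)$ be the determinant of the map $(w_0,\dots,w_L)\mapsto(X(w_i-w_0))_{i\in[L]}$ on this space.
\end{itemize}

\begin{lemma}\label{lem:dual}
Let $\cK$ be $(n-k)$-tight of order $L\geq1$. Then $D^*_\cK(X)\neq0$ if and only if $X$ has rank $k$ and the spaces $K_i\cap C'$ are independent, where $C'$ is the row space of $X$.
\end{lemma}

\begin{proof}
The determinant vanishes if and only if some nonzero $(h_1,\dots,h_L)$ annihilates the image. With $h_0=-\sum_{i\geq1}h_i$, this says that $h_iX\in K_i$ for all $i$. If $hX=0$ for some $h\neq0$, then $(h,0,\dots,0)$ is such a tuple. If $X$ has rank $k$, such tuples correspond to the nontrivial relations among the spaces $K_i\cap C'$.
\end{proof}

\begin{cor}\label{cor:criteria}
Let $X\in\F^{k\times n}$ have row space $C'$.
\begin{enumerate}
\item If $D_\cK(X)\neq0$ for all $k$-tight $\cK$ with order in $[\ell]$, then $C'$ is an $[n,k]$ code that is $\ldmrd{\ell}$.
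\item If $D^*_\cK(X)\neq0$ for all $(n-k)$-tight $\cK$ with order in $[\ell]$, then $C'$ is an $[n,k]$ code that is $\GKP(\ell+1)$.
\end{enumerate}
\end{cor}

\begin{proof}
The first item is Lemma~\ref{lem:list} with $\kappa=k$. For the second, two copies of an $(n-k)$-dimensional subspace form an $(n-k)$-tight tuple. So $X$ has rank $k$ by Lemma~\ref{lem:dual}. Let $H$ generate the dual code, so that $\ker H=C'$. By Lemma~\ref{lem:dual}, $H$ satisfies the hypothesis of the first item, with $n-k$ in place of $k$. Now apply Fact~\ref{fact:equiv}.
\end{proof}

\section{The GM-MRD Theorem}

The following theorem is the algebraic core of the paper.

\begin{thm}\label{thm:moore}
Let $M=M_v$ be a generalized Moore matrix with $k$ rows, and let $(K_0,\dots,K_L)$ be $k$-sparse. Then the subspaces $K_i\cap\ker M$ of $\F_q(T_1,\dots,T_n)^n$ are independent. In particular, $D_\cK(M_v)\neq0$ for every $k$-tight tuple $\cK$.
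\end{thm}

\begin{proof}
We use induction on $L$, the case $L=0$ being trivial. Suppose that $\sum_{i=0}^L\psi_i=0$, where the vectors $\psi_i\in K_i\cap\ker M$ are not all zero. Subtuples of a sparse tuple are sparse. So by induction every $\psi_i$ is nonzero.

The map $u\mapsto(Mu_1,\dots,Mu_L)$ on $\Sigma$ kills $\psi=(\psi_0,\dots,\psi_L)$, and $\dim\Sigma\leq Lk$. So this map is not surjective, and there is a solution $f$ for $M$. Let $a$ be the largest index such that some solution has its first $a-1$ columns equal to zero.

Put $Y_j=T_j^{p^{v_a}}$. For such solutions, \eqref{eq:solution} involves only rows $a,\dots,k$ of $M$. These rows have entries in $\F_q(Y_1,\dots,Y_n)$, so we can choose $f$ over this field. Let $(\phi_1,\dots,\phi_L)$ be column $a$ of $f$. It is nonzero by the choice of $a$.

Let $\partial_j=\partial/\partial Y_j$. Row $a$ of $M$ is $(Y_1,\dots,Y_n)$. The later rows consist of $p$th powers of elements of $\F_q(Y_1,\dots,Y_n)$, and $\partial_j$ kills them. Applying $\partial_j$ to \eqref{eq:solution}, for $u\in\Sigma$ with entries in $\F_q$, gives
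\[
\sum_{i=1}^L(\partial_jf_i)Mu_i+\sum_{i=1}^L\phi_iu_{i,j}=0,
\]
where $u_{i,j}$ is coordinate $j$ of $u_i$. This identity is linear in $u$, so it also holds for $u=\psi$. In that case the first sum vanishes, because $M\psi_i=0$. As $j$ is arbitrary, we obtain
\[
\sum_{i=1}^L\phi_i\psi_i=0.
\]
This is a nontrivial relation among the spaces $K_i\cap\ker M$ with $i\geq1$, contradicting the induction hypothesis.
\end{proof}

\begin{cor}\label{cor:dualmoore}
Let $M$ be the generator matrix $(T_j^{q^{a-1}})$ of the symbolic Gabidulin code of dimension $k$. Then $D^*_\cK(M)\neq0$ for every $(n-k)$-tight tuple $\cK$ of positive order.
\end{cor}

\begin{proof}
Over an algebraic closure, the dual of the symbolic Gabidulin code of dimension $n-k$ is $\mG_{n,k}(\beta)$ for some $\beta$. By Theorem~\ref{thm:moore}, applied with $n-k$ rows, the spaces $K_i\cap\mG_{n,k}(\beta)$ are independent. By Lemma~\ref{lem:dual}, the polynomial $D^*_\cK(M)$ does not vanish at $T=\beta$.
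\end{proof}

\section{From Moore Matrices to Arbitrary Codes}

The main result of this section is a Schwartz--Zippel lemma for the columns of an arbitrary code.

\begin{thm}\label{thm:transfer}
Let $X$ generate a random puncturing of a $k$-dimensional code of minimum distance $d$. Let $D$ have weight $L\in[\ell]$, and suppose that $D(M_v)\neq0$ for every generalized Moore matrix $M_v$. Then
\[
\Pr[D(X)=0]\leq2n\,q^{-d/(2^{\ell+1}\ell k)}.
\]
\end{thm}

By Lemma~\ref{lem:spread} we may assume in this section that $\F$ is algebraically closed. Put $\tau=q^{d/(2k\ell)}$, so that the claimed bound is $2n\tau^{-2^{-\ell}}$. This is at least $1$ if $\tau\leq\ell$, so we assume $\tau>\ell$.

\subsection{A Subgroup and a Curve}

Let $\cA\subseteq\F[z_1,\dots,z_k]$ be the span of the monomials $z_a^{p^i}$ with $p^i\leq\ell$. Its elements are additive functions on $\F^k$, and $\dim\cA\leq k\ell$.

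Start with the group $\cS$. Suppose some $g\in\cA$ is nonzero on the current group but takes fewer than $\tau$ values on it. Then pass to the kernel of $g$, and repeat. Each step enlarges the subspace of $\cA$ that vanishes on the current group, so there are at most $k\ell$ steps. We end with a subgroup $\cS^*$ of index at most $\tau^{k\ell}$. Let $\cZ\subseteq\cA$ be the subspace that vanishes on $\cS^*$. By construction,
\begin{equation}\label{eq:regular}
\Pr_{z\in\cS^*}[g(z)=0]\leq1/\tau\qquad\text{for all }g\in\cA\setminus\cZ.
\end{equation}

We need two standard facts. A set cut out by $r$ polynomials of degree at most $\ell$ has at most $\ell^r$ irreducible components, by B\'ezout's inequality \cite{Hei83}. A connected closed subgroup of $(\F^k,+)$ is isomorphic to $(\F^e,+)$ for some $e$, as an algebraic group \cite[Theorem~3.4.7]{Spr98}.

\begin{lemma}\label{lem:curve}
There are linearly independent additive polynomials $\gamma_1,\dots,\gamma_k\in\F[T]$ such that $g(\gamma_1,\dots,\gamma_k)=0$ for all $g\in\cZ$.
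\end{lemma}

\begin{proof}
The zero set of $\cZ$ is a closed subgroup $\Gamma\supseteq\cS^*$ with at most $\ell^{k\ell}$ components. Let $\Gamma^0$ be its identity component. The index of $\cS^*\cap\Gamma^0$ in $\cS$ is at most $(\tau\ell)^{k\ell}<\tau^{2k\ell}=q^d$. So by Lemma~\ref{lem:spread}, no nonzero linear form vanishes on $\Gamma^0$.

An isomorphism $\F^e\to\Gamma^0$ is therefore given by $k$ linearly independent additive polynomials in $e$ variables. Substitute $T^{p^{cb}}$ for the $b$th variable. For large $c$, distinct monomials stay distinct, so linear independence is preserved.
\end{proof}

\subsection{Reduced Polynomials}

Go through the monomials spanning $\cA$ in order of increasing degree. Keep each one that is independent modulo $\cZ$ of those kept so far. This gives a basis $g_1,\dots,g_r$ of $\cA/\cZ$. Every element of $\cA$ is congruent modulo $\cZ$ to a combination of those $g_b$ whose degree is no larger than its own.

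Write $\mathbf g=(g_1,\dots,g_r)$. Call a polynomial \emph{reduced} if it has degree less than $p$ in each variable.

\begin{lemma}\label{lem:reduce}
Every polynomial in $z$ of degree at most $\ell$ is congruent, modulo the ideal generated by $\cZ$, to $Q(\mathbf g)$ for some reduced $Q$ of total degree at most $\ell$.
\end{lemma}

\begin{proof}
Replace each $z_a$ by a combination of the $g_b$ of degree one. We obtain a combination of products of the $g_b$, each of degree at most $\ell$ in $z$. Suppose such a product contains $p$ equal factors $g_b$. Then $g_b^p\in\cA$, and we replace it by a combination of basis elements of no larger degree. This lowers the number of factors and does not raise the degree in $z$. So the process terminates.
\end{proof}

\begin{lemma}\label{lem:weyl}
If $Q$ is nonzero and reduced of total degree at most $e$, then $\Pr_{z\in\cS^*}[Q(\mathbf g(z))=0]\leq2\tau^{-2^{-e}}$.
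\end{lemma}

\begin{proof}
We use induction on $e$ and Weyl differencing. The claim is clear for constants, so let $Q$ have degree $e\geq1$ and top homogeneous part $Q_e$. Let $\pi$ be the probability in question, and let $z,z'\in\cS^*$ be independent and uniform. Then $z$ and $z+z'$ are independent too, so
\[
\pi^2\leq\Pr\big[Q(\mathbf g(z)+\mathbf g(z'))-Q(\mathbf g(z))=0\big].
\]
For fixed $z'$, the polynomial $Q(y+\mathbf g(z'))-Q(y)$ is reduced of degree at most $e-1$. Its part of degree $e-1$ is $\sum_bg_b(z')\,\partial Q_e/\partial y_b$.

Since $Q_e$ is reduced and nonconstant, one of its partial derivatives is nonzero. So some coefficient of this part is a fixed nontrivial combination of the $g_b(z')$. By \eqref{eq:regular}, it vanishes with probability at most $1/\tau$. By induction,
\[
\pi^2\leq\tau^{-1}+2\tau^{-2^{1-e}}\leq4\tau^{-2^{1-e}}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}

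\begin{proof}
Condition on the coset of $\cS^*$ containing each column. Then $x_j=c_j+z^{(j)}$, where the $c_j$ are fixed and the $z^{(j)}$ are independent and uniform in $\cS^*$.

Let $\gamma=(\gamma_1,\dots,\gamma_k)$ be as in Lemma~\ref{lem:curve}. We claim that
\begin{equation}\label{eq:oncurve}
D\big(c_1+\gamma(T_1),\dots,c_n+\gamma(T_n)\big)\neq0.
\end{equation}
An invertible row operation makes the $\gamma_a$ monic with distinct degrees $p^{v_1}<\dots<p^{v_k}$. It changes $D$ only by a nonzero scalar. Since $D$ is homogeneous of degree $L$ in each row, the part of total degree $L\sum_ap^{v_a}$ is then $D(M_v)\neq0$. This proves \eqref{eq:oncurve}.

The polynomial $D(c_1+z^{(1)},\dots,c_n+z^{(n)})$ has degree at most $\ell$ in each block of variables $z^{(j)}$. Apply Lemma~\ref{lem:reduce} to each block of each monomial. Modulo the ideal generated by all $g(z^{(j)})$ with $g\in\cZ$, the polynomial becomes
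\[
Q\big(\mathbf g(z^{(1)}),\dots,\mathbf g(z^{(n)})\big),
\]
where $Q$ is reduced and has degree at most $\ell$ in each block. The ideal vanishes at $z^{(j)}=\gamma(T_j)$, so $Q\neq0$ by \eqref{eq:oncurve}. The ideal also vanishes on $(\cS^*)^n$, so $D(X)$ equals the displayed expression.

Substitute the blocks into $Q$ one at a time. At each step, view the current nonzero polynomial as a polynomial in the later blocks, and fix one of its nonzero coefficients. By Lemma~\ref{lem:weyl}, this coefficient vanishes after the substitution with probability at most $2\tau^{-2^{-\ell}}$. A union bound over the $n$ steps completes the proof.
\end{proof}

\section{Codes of Linear Distance}

We now bound the probability that a $\kappa$-tight tuple has a solution when $\kappa$ exceeds $k$ by a constant fraction of $n$. This section does not use the previous two.

\subsection{A Change of Basis}

The first lemma uses a flag argument similar to that of Chen and Zhang \cite{CZ25}.

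\begin{lemma}\label{lem:flag}
Let $\cK$ be $\kappa$-tight of order $L$, and let $W\subseteq\F_q^L$ have dimension $e$. Then the conditions $\sum_{i=1}^Lw_iu_i=0$ for all $w\in W$ cut out a subspace of $\Sigma$ of codimension at least $\kappa e$.
\end{lemma}

\begin{proof}
Give each $w\in W$ an extra coordinate $w_0=0$. Let $W^+\subseteq\F_q^{L+1}$ be spanned by $W$ and the all-ones vector. The subspace in question is
\[
\Sigma'=\Big\{u\in\bigoplus_iK_i:\ \sum_{i=0}^Lw_iu_i=0\text{ for all }w\in W^+\Big\}.
\]
The coordinate functionals $\pi_0,\dots,\pi_L$ on $W^+$ are nonzero and span its dual. Choose a complete flag $0=F_{-1}\subset F_0\subset\dots\subset F_e$ of the dual in which each member is spanned by some of the $\pi_i$. The nonempty sets $I_c=\{i:\pi_i\in F_c\setminus F_{c-1}\}$ partition $\{0,\dots,L\}$.

Choose $w^{(c)}\in W^+$ that is annihilated by $F_{c-1}$ but not by $F_c$. It is zero on $I_0\cup\dots\cup I_{c-1}$ and nonzero at every index of $I_c$. If $u\in\Sigma'$ vanishes on $I_{c+1}\cup\dots\cup I_e$, then $(w^{(c)}_iu_i)_{i\in I_c}\in\Sigma_{I_c}$. Filtering $\Sigma'$ accordingly gives
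\[
\dim\Sigma'\leq\sum_{c=0}^e\dim\Sigma_{I_c}\leq\kappa(L-e).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:basis}
Let $\cK$ be $\kappa$-tight of order $L\geq1$, and suppose $t=\kappa-L-1\geq1$. Then there is a basis of $\F_q^n$ with the following property. If $x_1,\dots,x_n$ are the images of the basis vectors under $X\in\F^{k\times n}$, then every solution $f$ for $X$ satisfies
\[
fx_j=\Theta_j(f)\qquad\text{for all }j\in[t].
\]
Here the linear maps $\Theta_j\colon\F^{L\times k}\to\F^L$ depend only on $\cK$ and $x_{t+1},\dots,x_n$.
\end{lemma}

\begin{proof}
Let $B\in\F_q^{t\times n}$ be uniform. At most $q^{e(L+t)}$ matrices $h\in\F_q^{L\times t}$ have rank $e$. For each of them, $hB$ is uniform among the matrices whose columns lie in the column space of $h$. By Lemma~\ref{lem:flag}, $h$ is a solution for $B$ with probability at most $q^{-\kappa e}$. So the expected number of solutions over $\F_q$ is at most $\sum_{e=1}^Lq^{-e}<1$.

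Fix $B$ with no solution. Then $u\mapsto(Bu_1,\dots,Bu_L)$ maps $\Sigma$ onto $(\F_q^t)^L$. In particular $B$ has rank $t$, and we choose the basis so that $B=(I_t\mid0)$. For each $(i,j)\in[L]\times[t]$ there is $u\in\Sigma$ such that the first $t$ coordinates of $u_1,\dots,u_L$ all vanish, except that $u_{i,j}=1$. For this $u$, equation \eqref{eq:solution} expresses $f_ix_j$ in terms of $f$ and $x_{t+1},\dots,x_n$.
\end{proof}

\subsection{A Leave-One-Out Bound}

\begin{prop}\label{prop:loo}
Let $s\geq1$ and $t\geq k+1+4s$ be integers. Put $P=\lceil4Lt^2/s^2\rceil$ and $b=\lfloor s/L\rfloor$, and suppose $b\geq2P$. Let $\Theta_1,\dots,\Theta_t\colon\F^{L\times k}\to\F^L$ be linear. Let $x_1,\dots,x_t\in\F^k$ be independent samples from a finitely supported distribution $\mu$ that gives each affine hyperplane mass at most $\eta$. Then
\[
\Pr\big[\exists f\neq0:\ fx_j=\Theta_j(f)\text{ for all }j\in[t]\big]\leq2\Big(8(t/s)^2(2t/b)^P\eta\Big)^{s/2}.
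\]
\end{prop}

\begin{proof}
Let $E_{j,z}(f)=fz-\Theta_j(f)$, and write $U-i$ for $U\setminus\{i\}$. For $U\subseteq[t]$, put
\[
\cP_U=\bigcap_{j\in U}\ker E_{j,x_j},\qquad\cQ_U=\cP_U+\sum_{i\in U}\cP_{U-i}.
\]
We must bound the probability that $\cP_{[t]}\neq0$. For $j\notin U$ and $z\in\F^k$, put
\[
r_{U,j}(z)=\dim E_{j,z}(\cP_U),\qquad\piv_{U,j}(z)=\{i\in U:E_{j,z}(\cP_{U-i})\neq E_{j,z}(\cP_U)\}.
\]
For $j\in U$, abbreviate $r_j(U)=r_{U-j,j}(x_j)$ and $\piv_j(U)=\piv_{U-j,j}(x_j)$. Note that $r_j(U)=\dim\cP_{U-j}-\dim\cP_U\leq L$.

The map $f\mapsto(E_{j,x_j}(f))_{j\in U}$ on $\cQ_U$ has kernel $\cP_U$, and it sends $\cP_{U-j}$ into the $j$th summand. Hence
\begin{equation}\label{eq:dimQ}
\dim\cQ_U=\dim\cP_U+\sum_{j\in U}r_j(U).
\end{equation}
Comparing this formula for $U$ and $U-i$ gives, for $i\in U$,
\begin{equation}\label{eq:growth}
\dim\cQ_{U-i}-\dim\cQ_U=\sum_{j\in U-i}\big(r_j(U-i)-r_j(U)\big)\geq\big|\{j\in U:i\in\piv_j(U)\}\big|.
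\end{equation}

\medskip\noindent\emph{Step 1: sets of small probability.}
For $j\notin U$, define
\[
Y'_{U,j}=\big\{z:\ |\piv_{U,j}(z)|\leq P\text{ and }(k+1)\,r_{U,j}(z)<\dim\cQ_U-Lb\big\}.
\]
We claim that $\mu(Y'_{U,j})\leq(2t/b)^P\eta$. Suppose not. A random $b$-subset $J\subseteq[t]$ contains any given set of size at most $P$ with probability at least $(b/2t)^P$. So for some $J$, the points $z\in Y'_{U,j}$ with $\piv_{U,j}(z)\subseteq J$ have mass greater than $\eta$. They therefore include affinely independent points $z_0,\dots,z_k$.

Let $\cQ'=\cP_U+\sum_{i\in U\setminus J}\cP_{U-i}$. It has codimension at most $Lb$ in $\cQ_U$. By the choice of $J$, we have $E_{j,z_a}(\cQ')=E_{j,z_a}(\cP_U)$ for each $a$. If all the $E_{j,z_a}$ kill $f$, then $f(z_a-z_0)=0$ for all $a$, so $f=0$. Hence
\[
\dim\cQ'\leq\sum_{a=0}^kr_{U,j}(z_a)<\dim\cQ_U-Lb,
\]
a contradiction. This proves the claim.

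If $\cP_U\neq0$, let $Y_{U,j}=Y'_{U,j}\cup\{z:r_{U,j}(z)=0\}$. Otherwise let $Y_{U,j}=Y'_{U,j}$. The added set lies in an affine hyperplane, so
\[
\mu(Y_{U,j})\leq\theta:=2(2t/b)^P\eta.
\]
The set $Y_{U,j}$ depends only on $j$ and the samples indexed by $U$. We may assume $\theta\leq1$, since otherwise the proposition is trivial.

\medskip\noindent\emph{Step 2: few indices are ordinary.}
In this step and the next, fix samples with $\cP_{[t]}\neq0$. Call $j\in U$ \emph{surprising} if $x_j\in Y_{U-j,j}$, \emph{heavy} if $|\piv_j(U)|>P$, and \emph{ordinary} if it is neither.

Suppose $U$ has $\nu\geq1$ ordinary indices. Let $j$ be one that minimizes $r=r_j(U)$. Then $r\geq1$, and \eqref{eq:dimQ} and \eqref{eq:growth} give
\[
\nu r\leq\dim\cQ_U\leq\dim\cQ_{U-j}\leq(k+1)r+Lb.
\]
So $\nu\leq k+1+s$. Consequently, every $U$ with $|U|\geq t-s$ has at least $s$ surprising indices or at least $s$ heavy ones.

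\medskip\noindent\emph{Step 3: many deletion orders contain many surprises.}
Start with $U=[t]$ and delete $s$ indices, one at a time. If $U$ has at least $s$ surprising indices, delete a uniformly random one of them. Otherwise delete a uniformly random element of $U$, and call the step \emph{blind}.

In a blind step there are at least $s$ heavy indices. By \eqref{eq:growth}, $\dim\cQ_U$ then grows by at least $sP/t$ in expectation. This dimension never decreases and is at most $Lk\leq Lt$. So the expected number of blind steps is at most $Lt^2/(sP)\leq s/4$. With probability at least $1/2$, at least half the steps are not blind.

Call a sequence $(j_1,\dots,j_s)$ of distinct indices \emph{rich} if $x_{j_u}\in Y_{U_u,j_u}$ for at least $s/2$ values of $u$, where $U_u=[t]\setminus\{j_1,\dots,j_u\}$. The process produces any given sequence with probability at most $s^{-s}$. Therefore there are at least $s^s/2$ rich sequences.

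\medskip\noindent\emph{Step 4: counting.}
Now fix a sequence and let the samples be random. Expose the samples indexed by $U_s$, and then $x_{j_s},\dots,x_{j_1}$ in this order. By Step~1, each event $x_{j_u}\in Y_{U_u,j_u}$ has conditional probability at most $\theta$. So the sequence is rich with probability at most $2^s\theta^{s/2}$. The expected number of rich sequences is thus at most $(2t)^s\theta^{s/2}$. By Step~3 and Markov's inequality,
\[
\Pr[\cP_{[t]}\neq0]\leq2(2t/s)^s\theta^{s/2},
\]
which is the stated bound.
\end{proof}

\section{Putting It Together}

In Theorems~\ref{thm:exact}, \ref{thm:linear}, and \ref{thm:ultimate}, $q$ is any prime power and $\F$ is any extension of $\F_q$. The code $C'$ is a random puncturing of length $n$ of an arbitrary $k$-dimensional code over $\F$ of minimum distance $d$, and $X$ is its generator matrix.

\begin{thm}\label{thm:exact}
Let $\ell\geq1$ and $\delta\in(0,1)$, and suppose that
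\begin{equation}\label{eq:distance}
d\geq2^{\ell+1}\ell k\big((\ell+1)n^2+\log_q(4n/\delta)\big).
\end{equation}
Then with probability at least $1-\delta$, the code $C'$ has dimension $k$ and is $\ldmrd{\ell}$.
\end{thm}

\begin{proof}
Let $\cK$ be $k$-tight with order in $[\ell]$. By Theorem~\ref{thm:moore}, $D_\cK$ satisfies the hypothesis of Theorem~\ref{thm:transfer}. There are at most $2q^{(\ell+1)n^2}$ such tuples. So some $D_\cK(X)$ vanishes with probability at most
\[
4n\,q^{(\ell+1)n^2-d/(2^{\ell+1}\ell k)}\leq\delta.
\]
Now apply Corollary~\ref{cor:criteria}.
\end{proof}

\begin{thm}\label{thm:linear}
For all $\ell\geq1$ and $\eps>0$ there is $n_0=n_0(\ell,\eps)$ such that the following holds. Suppose that $n\geq n_0$, that $R=k/n<1-\eps$, and that $d\geq20(\ell+2)n/\eps$. Then with probability at least $1-4q^{-n^2}$, the code $C'$ has dimension $k$ and is $\left(\frac{L}{L+1}(1-R-\eps),L\right)$-average-radius list decodable for all $L\in[\ell]$.
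\end{thm}

\begin{proof}
Put $\kappa=k+\lfloor\eps n\rfloor$ and $s=\lceil\eps n/5\rceil$. Fix a $\kappa$-tight tuple of order $L\in[\ell]$, and put $t=\kappa-L-1\leq n$. For large $n$ we have $t\geq k+1+4s$. Also $P\leq\lceil100\ell/\eps^2\rceil$, so $b\geq2P$ for large $n$. The quantity $8(t/s)^2(2t/b)^P$ is then bounded in terms of $\ell$ and $\eps$. Hence it is at most $2^n\leq q^{d/2}$ for large $n$.

Use the basis from Lemma~\ref{lem:basis}. This does not change the distribution of the columns. Condition on $x_{t+1},\dots,x_n$, and apply Proposition~\ref{prop:loo} with $\eta=q^{-d}$, which Lemma~\ref{lem:spread} allows. The tuple has a solution with probability at most
\[
2q^{-ds/4}\leq2q^{-(\ell+2)n^2}.
\]
Take a union bound over the at most $2q^{(\ell+1)n^2}$ tuples, and apply Lemma~\ref{lem:list}. Since $n-\kappa\geq(1-R-\eps)n$, the theorem follows.
\end{proof}

Applying the theorem with $\eps/2$ in place of $\eps$ and $\ell=\lceil2/\eps\rceil$ gives the following.

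\begin{cor}\label{cor:capacity}
Suppose that $0<\eps<1-R$, that $n$ is large in terms of $\eps$, and that $d\geq200n/\eps^2$. Then with probability at least $1-4q^{-n^2}$, the code $C'$ has rate $R$ and is $(1-R-\eps,\lceil2/\eps\rceil)$-average-radius list decodable.
\end{cor}

Next we treat Gabidulin codes, for which the usual Schwartz--Zippel lemma applies.

\begin{thm}[GM-MRD theorem]\label{thm:gab}
Let $q$ be any prime power and let $\ell\geq1$.
\begin{enumerate}
\item The symbolic Gabidulin code of length $n$ and dimension $k$ is $\ldmrd{\ell}$ and $\GKP(\ell+1)$.
\item Let $\alpha_1,\dots,\alpha_n$ be independent and uniform in an $m$-dimensional $\F_q$-subspace of $\F$, for example $\F_{q^m}$. With probability at least $1-4\ell q^{(\ell+1)n^2+k-m}$, they are linearly independent over $\F_q$, and $\mG_{n,k}(\alpha)$ is $\ldmrd{\ell}$ and $\GKP(\ell+1)$.
\end{enumerate}
\end{thm}

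\begin{proof}
Let $M=(T_j^{q^{a-1}})$. By Theorem~\ref{thm:moore} and Corollary~\ref{cor:dualmoore}, all the polynomials $D_\cK(M)$ and $D^*_\cK(M)$ are nonzero. Corollary~\ref{cor:criteria} gives the first item.

At most $4q^{(\ell+1)n^2}$ of these polynomials come from tuples with order in $[\ell]$. Each has degree at most $\ell(1+q+\dots+q^{k-1})\leq\ell q^k$. By the Schwartz--Zippel lemma, none of them vanishes at $\alpha$, with the stated probability.

In that event the $\alpha_j$ are linearly independent. Otherwise, let $K$ be a $k$-dimensional subspace of $\F_q^n$ containing a nontrivial relation among them. Then $D_{(K,K)}(M)$ would vanish at $\alpha$. Corollary~\ref{cor:criteria} now gives the second item.
\end{proof}

We finish with the ultimate GM-MRD conjecture.

\begin{thm}\label{thm:ultimate}
Suppose that \eqref{eq:distance} holds. Then each of the following holds with probability at least $1-\delta$.
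\begin{enumerate}
\item The dual of $C'$ is an $[n,n-k]$ code that is $\GKP(\ell+1)$.
\item If $q\geq\ell$, then $C'$ is an $[n,k]$ code that is $\GKP(\ell+1)$.
\end{enumerate}
Taking $\ell=\max\{1,n-k-1\}$ in the first item, or $\ell=\max\{1,k-1\}$ in the second, gives $\GKP$ of every order.
\end{thm}

\begin{proof}
The first item follows from Theorem~\ref{thm:exact} and Fact~\ref{fact:equiv}.

For the second, let $\cK$ be $(n-k)$-tight of order $L\in[\ell]$. By Corollary~\ref{cor:dualmoore}, $D^*_\cK$ is a nonzero polynomial. It is homogeneous of degree $L\leq q$ in each row. A nonzero homogeneous polynomial of degree at most $q$ cannot vanish on all of $\F_q^n$. Indeed, replacing each monomial $y_j^q$ by $y_j$ gives a nonzero polynomial with individual degrees less than $q$ and the same values. Applying this to one row at a time, we find $X_0\in\F_q^{k\times n}$ with $D^*_\cK(X_0)\neq0$.

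By Lemma~\ref{lem:dual}, $X_0$ has rank $k$. So $X_0=(I_k\mid0)B$ for some $B\in\mathrm{GL}_n(\F_q)$. The polynomial $D(X)=D^*_\cK(XB)$ has weight $L$. Let $M_v'$ consist of the first $k$ columns of $M_v$. Setting $T_{k+1}=\dots=T_n=0$ in $D(M_v)$ gives
\[
\det(M_v')^L\,D^*_\cK(X_0)\neq0.
\]
So Theorem~\ref{thm:transfer} applies to $D$. Since $XB$ is distributed as $X$, its bound also holds for $\Pr[D^*_\cK(X)=0]$. The union bound from the proof of Theorem~\ref{thm:exact} and Corollary~\ref{cor:criteria} complete the proof.
\end{proof}

\section{Conclusions and Future Directions}

We have shown that large minimum distance is the only property a linear rank-metric code needs for its random puncturings to be optimally list decodable, over any base field. Three questions remain.

(1) Does the second item of Theorem~\ref{thm:ultimate} hold for all $q$? By Theorem~\ref{thm:transfer}, it would suffice to extend Corollary~\ref{cor:dualmoore} to all generalized Moore matrices. Our proof of that corollary uses the duality of Gabidulin codes, which has no evident analog when the exponents have irregular gaps.

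(2) Can the distance in Theorem~\ref{thm:exact} be reduced to $O(\ell n^2)$, as it can for Gabidulin codes?

(3) Can the distance in Corollary~\ref{cor:capacity} be reduced to $O(n/\eps)$? We do not know this even for Gabidulin codes.

\end{document}
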